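\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\begin{document}

\title{Joule-Thomson expansion of $d$-dimensional AdS black holes with charge, cloud of strings and Kiselev matter: sharp bounds on $T_i^{min}/T_c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Joule-Thomson expansion of static AdS black holes in $d\ge4$ dimensions, sourced by any superposition of power-law fluids that each obey the dominant energy condition. Electric charge, a cloud of strings and quintessence are special cases. The least upper bound on the ratio $T_i^{min}/T_c$ is obtained in closed form for every $d$. It equals $0.5071$, $0.4995$ and $0.5004$ for $d=4,5,6$, and the best constant valid in all dimensions is $\sqrt e/3$. The familiar value $1/2$ can be exceeded only if some component has a density falling as $r^{-p}$ with $2<p<3$. For charged black holes with a cloud of strings and quintessence, $-1<\omega_q<-1/3$, we find the exact maximum for each $d$ and $\omega_q$. The inequality $T_i^{min}/T_c\le1/2$, suggested by earlier numerical tables, holds throughout this family for $d=4,5$ and fails for every $d\ge6$.
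\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The work of Bekenstein and Hawking gave black holes an entropy and a temperature \cite{Bek,Haw}, and Hawking and Page showed that in anti-de Sitter (AdS) space they also undergo phase transitions \cite{HP}. When the cosmological constant is read as a pressure, the mass becomes an enthalpy \cite{KRT}. A charged AdS black hole then behaves much like a van der Waals fluid, with a critical point at a temperature $T_c$ \cite{CEJM,KM}.

Surrounding matter changes this equation of state. Two standard models are Letelier's cloud of strings \cite{Let} and Kiselev's quintessence \cite{Kis}, which is an anisotropic fluid \cite{Vis}. Like the Maxwell field, both have a density that is a power of the radius, and such sources can be superposed \cite{Kis}. The $d$-dimensional charged AdS solution containing both is given in Ref.~\cite{CI}.

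\"Okc\"u and Ayd{\i}ner introduced the Joule-Thomson expansion of black holes \cite{OA}. For the four-dimensional Reissner-Nordstr\"om-AdS (RN-AdS) solution they found that the minimum inversion temperature $T_i^{min}$ is exactly $T_c/2$. The ratio
\begin{equation}
R=T_i^{min}/T_c
\end{equation}
has since been computed model by model. Closed formulas are known for a single power-law source: RN-AdS in $d$ dimensions \cite{Mo}, power-Maxwell fields \cite{Feng}, and power-Yang-Mills fields \cite{Bis}, where strong nonlinearity gives $R>1/2$. A closed formula also exists for charge together with perfect fluid dark matter in four dimensions \cite{Cao}. Recent examples include Refs.~\cite{Ahmed,Yang,RW}.

For charge, strings and quintessence together, the evidence is mostly numerical. Yin, Liang and Mu inferred from tables in four dimensions that $R$ stays below $1/2$ \cite{Yin4}. The closest work to ours is that of Yin, Liang, Song, He and Mu \cite{Yin}, who tabulated $R$ for $4\le d\le8$, one quintessence index per dimension, and four choices of the matter parameters. Their values do not exceed $1/2$, and they reported that $R$ grows with the string parameter and falls with the quintessence parameter. We know of no earlier bound on $R$ that holds for general superpositions of sources.

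Here we obtain the optimal bounds, for any number of sources and in every dimension. The method avoids solving for the critical point. We show that $T_c$ is the maximum of the spinodal temperature, and we find one radius at which every matter component contributes to this temperature with a known sign. This proves the observation $R\le1/2$ at the quintessence index used in Ref.~\cite{Yin}, for all parameters and dimensions, and shows exactly where it fails for other indices.

The plan of the paper is as follows. Section~\ref{sec:bh} describes the black holes and their thermodynamics. Section~\ref{sec:jt} treats the Joule-Thomson coefficient (Sec.~\ref{sec:mu}), the inversion curve (Sec.~\ref{sec:inv}), the isenthalpic curve (Sec.~\ref{sec:isen}) and the ratio $R$ (Sec.~\ref{sec:ratio}). The findings are collected in Sec.~\ref{sec:con}.

\section{$d$-dimensional AdS black holes with charge, cloud of strings and Kiselev matter}
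\label{sec:bh}

We work in Einstein gravity with $d\ge4$, $G=1$ and pressure $P=-\Lambda/8\pi$. The metric is
\begin{equation}
ds^2=-f(r)dt^2+f(r)^{-1}dr^2+r^2d\Omega_{d-2}^2 .
\end{equation}
The matter has radial pressure $-\rho$, and its density is a finite sum of powers,
\begin{equation}\label{rho}
\frac{16\pi r^2\rho}{d-2}=\sum_jB_jr^{-s_j},\qquad B_j>0 .
\end{equation}
The field equations give
\begin{equation}\label{f}
f(r)=1-\frac{m}{r^{d-3}}+\frac{16\pi Pr^2}{(d-1)(d-2)}-\sum_j\frac{B_jr^{-s_j}}{d-3-s_j},
\end{equation}
where a summand with $s_j=d-3$ is replaced by $B_jr^{3-d}\ln r$.

By energy-momentum conservation, component $j$ has tangential pressure $[(s_j+2)/(d-2)-1]\rho_j$. It therefore obeys the dominant energy condition exactly when $-2\le s_j\le2d-6$. The value $s_j=-2$ is a cosmological constant, which we count as part of $P$. Unless stated otherwise we thus assume
\begin{equation}\label{dec}
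-2<s_j\le\sigma,\qquad \sigma\equiv2d-6 .
\end{equation}

The black hole of Refs.~\cite{CI,Yin} has charge parameter $q\ne0$, string parameter $a\ge0$, and quintessence parameter $\alpha\ge0$ with index $-1<\omega_q<-1/3$. It corresponds to
\begin{equation}\label{dict}
\begin{array}{lll}
\text{charge:}& s=\sigma,& B=(d-3)q^2,\\
\text{cloud of strings:}\quad& s=d-4,& B=2a/(d-2),\\
\text{quintessence:}& s=s_q\equiv(d-1)\omega_q+d-3,\quad& B=-(d-1)\omega_q\alpha .
\end{array}
\end{equation}

Let $r_+$ be a zero of $f$ with positive surface gravity. As in Ref.~\cite{Yin}, we allow the further horizons that quintessence can produce outside $r_+$ at low pressure. The enthalpy, entropy and volume are
\begin{equation}
M=\frac{(d-2)\Omega_{d-2}}{16\pi}m,\qquad S=\frac{\Omega_{d-2}r_+^{d-2}}{4},\qquad V=\frac{\Omega_{d-2}r_+^{d-1}}{d-1},
\end{equation}
and $dM=TdS+VdP$ at fixed $B_j$. We put $x=\ln r_+$ and denote $\partial/\partial x$ by a prime. The Hawking temperature is then
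\begin{equation}\label{T}
4\pi T=e^{-x}u(x)+\frac{16\pi P}{d-2}e^{x},\qquad u(x)=d-3-\sum_jB_je^{-s_jx}.
\end{equation}

\section{Joule-Thomson expansion}
\label{sec:jt}

\subsection{The Joule-Thomson coefficient}
\label{sec:mu}

The expansion takes place at fixed $M$ and $B_j$. Two combinations of $u$ and $u'$ control it:
\begin{align}
g&=2u-u'=2(d-3)-\sum_j(s_j+2)B_je^{-s_jx},\label{g}\\
h&=u'-d\,u=-d(d-3)+\sum_j(s_j+d)B_je^{-s_jx}.\label{h}
\end{align}
The first law gives $\mu=(\partial T/\partial P)_M=(\partial V/\partial S)_P-(V/T)(\partial T/\partial S)_P$ \cite{OA,Mo}. Inserting Eq.~(\ref{T}), we obtain
\begin{equation}\label{mu}
\mu=\frac{16\pi Pr_+^2-h}{\pi(d-1)(d-2)T}.
\end{equation}
The black hole cools on expansion where $\mu>0$ and heats where $\mu<0$.

\subsection{The inversion curve}
\label{sec:inv}

Setting $\mu=0$ gives the inversion curve in parametric form,
\begin{equation}\label{inv}
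P_i=\frac{e^{-2x}h}{16\pi},\qquad T_i=-\frac{T_s}{d-2},\qquad T_s\equiv\frac{e^{-x}g}{4\pi}.
\end{equation}
Solving Eq.~(\ref{T}) for $P$ gives $(\partial P/\partial x)_T=(d-2)(T_s-T)/4r_+$. Hence $T_s$ is the spinodal temperature, and the critical points are the solutions of $T=T_s$, $T_s'=0$.

As usual, $T_i^{min}$ denotes the positive inversion temperature at $P_i=0$. It requires a point with $u'=d\,u>0$. For this it is necessary that
\begin{equation}\label{exist}
\text{some $s_j$ is positive, and $u$ is positive somewhere.}
\end{equation}
We assume (\ref{exist}) from now on. Then $u$ and $g$ are strictly concave and bounded above, and $h$ is strictly convex.

\emph{The zero-pressure point.} The set $\{u>0\}$ is an interval with a finite left end. On it, $u'/u$ decreases strictly from $+\infty$ to a limit that is not positive. So $u'=d\,u>0$ has exactly one solution, $x_{min}=\ln r_{min}$, and
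\begin{equation}
T_i^{min}=\frac{u(x_{min})}{4\pi r_{min}} .
\end{equation}

\emph{The critical point.} A strictly concave function lies below its tangents, so
\begin{equation}\label{tangent}
u(x)<u(x+\tfrac12)-\tfrac12u'(x+\tfrac12)=\tfrac12g(x+\tfrac12).
\end{equation}
Thus $g(x_{min}+\frac12)>0$, whereas $g(x_{min})=(2-d)u(x_{min})<0$. The set $\{g>0\}$ is therefore an interval $(x_L,x_R)$ with $x_{min}<x_L<x_R\le\infty$. On it $\ln T_s$ is strictly concave, and $T_s\to0$ at both ends. So $T_s$ has exactly one stationary point with $T_s>0$, its global maximum. There $g'=g$, which gives $4(u-u')=g-u''>0$. The critical pressure $P_c=(d-2)e^{-2x}(u-u')/16\pi$ is thus positive.

\emph{The branches.} The physical part of the curve (\ref{inv}) has $g<0$ and $h\ge0$.
\begin{itemize}
\item At $x_{min}$ we have $h=0$ and $h'=u''-d\,u'<0$. For $x<x_{min}$, convexity gives $h>0$ and $h'<0$, and concavity gives $g<0$ and $g'>0$. So $P_i$ and $T_i$ both increase strictly as $x$ decreases.
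\item On $(x_{min},x_L]$ we have $u'\ge2u$, so $u$ stays positive. Then $u'/u<d$, that is, $h<0$.
\item The endpoint $x_R$ is finite exactly when some $s_j<0$. For $x>x_R$ we have $(e^{-2x}u)'=-e^{-2x}g>0$, and $e^{-2x}u\to0$ at infinity. Hence $u<0$ and $h=-g-(d-2)u>0$ there.
\end{itemize}

\begin{result}\label{r1}
Under condition (\ref{exist}), $T_i^{min}$ exists and is unique. There is exactly one critical point of positive temperature. It has $P_c>0$ and
\begin{equation}\label{Tc}
T_c=\max_xT_s(x).
\end{equation}
The main branch $r_+\le r_{min}$ of the inversion curve rises monotonically from $(0,T_i^{min})$. A second branch, $x>x_R$, exists if and only if some $s_j<0$.
\end{result}

The second branch starts at $T_i=0$, so $T_i^{min}$ is the minimum on the main branch only. Two-branch inversion curves were found earlier for other black holes in Ref.~\cite{CHK}. The upper limit $s_j\le\sigma$ has not been used so far.

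\subsection{The isenthalpic curve}
\label{sec:isen}

Let $M_i(x)$ be the mass along the inversion curve. Equation~(\ref{inv}) gives $P_i'=e^{-2x}(h'-2h)/16\pi$ and $T_i'=e^{-x}(u''-3u'+2u)/[4\pi(d-2)]$. The first law then yields
\begin{equation}
M_i'=T_iS'+VP_i'=\frac{d-2}{d-1}\,S\,T_i' .
\end{equation}
So $M_i$ decreases strictly with $x$ on the main branch, and each isenthalpic curve meets that branch at most once. By Eq.~(\ref{mu}), $\mu$ has the sign of $V(P-P_i)=M-M_i(x)$. Since $P$ decreases with $x$ at fixed $M$ and $T>0$, the crossing is a strict local maximum of $T(P)$, with cooling on its low-pressure side.

\subsection{The ratio between $T_i^{min}$ and $T_c$}
\label{sec:ratio}

The ratio is independent of the unit of length, so we now write $x=\ln(r_+/r_{min})$. To each component we assign the weight
\begin{equation}\label{nu}
\nu_j=\frac{s_jB_jr_{min}^{-s_j}}{d\,u(0)} .
\end{equation}
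It has the sign of $s_j$, and $u'(0)=d\,u(0)$ says that $\sum_j\nu_j=1$. Define
\begin{equation}
E_s(x)=\frac{1-e^{-sx}}{s},\qquad F_s(x)=2E_s-E_s'=\frac{2-(s+2)e^{-sx}}{s},
\end{equation}
with $E_0=x$ and $F_0=2x-1$. We note that $F_s'=2-sF_s=(s+2)e^{-sx}$. Since $u/u(0)=1+d\sum_j\nu_jE_{s_j}$, Eq.~(\ref{Tc}) becomes
\begin{equation}\label{var}
\frac1R=\max_{x>0}\theta(x),\qquad
\theta=\frac{T_s}{T_i^{min}}=\sum_j\nu_j\theta_{s_j},\qquad
\theta_s=e^{-x}\left(2+d\,F_s\right).
\end{equation}
Conversely, any positive exponents with positive weights of sum one are realized by a black hole, namely
\begin{equation}\label{real}
B_j=\frac{d(d-3)\,\nu_j\,r_{min}^{s_j}}{s_j\left(1+d\sum_k\nu_k/s_k\right)} .
\end{equation}

\subsubsection{One source and the lower bound}

For a single source with $s>0$, let $\xi_s$ be the maximum point of $\theta_s$. The equation $\theta_s'=0$ gives
\begin{equation}\label{xi}
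F_s(\xi_s)=\frac{2(d-1)}{d(s+1)},\qquad K\equiv e^{s\xi_s}=\frac{d(s+1)(s+2)}{2(s+d)} .
\end{equation}
The ratio is therefore
\begin{equation}\label{pure}
R_d(s)=\frac{s+1}{2(s+d)}\left[\frac{d(s+1)(s+2)}{2(s+d)}\right]^{1/s}.
\end{equation}
This is the formula of Biswas \cite{Bis}. At $s=\sigma$ it is the RN-AdS value of Mo \emph{et al.}\ \cite{Mo}.

We need its monotonicity on $0<s\le\sigma$. Differentiating $F_s$ at fixed $x$ gives
\begin{equation}
(\partial_sF_s)(\xi_s)=-\frac{2(K-1)-(s+2)\ln K}{s^2K}.
\end{equation}
Since $d\ge3+s/2$, we have $K\ge K_*\equiv(s+1)(s+6)/6>1$. The function $2(K_*-1)/(s+2)-\ln K_*$ vanishes at $s=0$, and its derivative is
\begin{equation}
\frac{s(s^3+5s^2+3s+14)}{3(s+1)(s+2)^2(s+6)}>0 .
\end{equation}
As $(K-1)/\ln K$ increases with $K$, it follows that
\begin{equation}\label{neg}
(\partial_sF_s)(\xi_s)<0\qquad(0<s\le\sigma).
\end{equation}
Because $\theta_s'(\xi_s)=0$, the $s$-derivative of $1/R_d(s)=\theta_s(\xi_s)$ has this same sign. So $R_d(s)$ is strictly increasing.

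If no exponent is negative, all weights are nonnegative, and Eq.~(\ref{var}) gives $1/R\le\sum_{s_j>0}\nu_j/R_d(s_j)$. We have proved the following.

\begin{result}\label{r2}
If no exponent is negative and $s_*$ is the smallest positive one, then
\begin{equation}
R\ge R_d(s_*)>R_d(0^+)=\frac{e^{3/2-1/d}}{2d}.
\end{equation}
Equality holds exactly when $s_*$ is the only positive exponent.
\end{result}

\subsubsection{The sharp upper bound}

The upper bound rests on two properties of $F_s$. The zero-counting used for the second is a standard device from the theory of Chebyshev systems \cite{KS}.

(A) \emph{For $0\le\tau<\sigma$ there is a unique $X_\tau>0$ with $F_\tau(X_\tau)=F_\sigma(X_\tau)$. One has $F_\tau<F_\sigma$ on $(0,X_\tau)$ and $F_\tau>F_\sigma$ beyond.}

Indeed, $F_\sigma-F_\tau$ vanishes at $x=0$ and is negative for large $x$. Its derivative $(\sigma+2)e^{-\sigma x}-(\tau+2)e^{-\tau x}$ changes sign once, from positive to negative. As the unique sign change of a jointly continuous function, $X_\tau$ is continuous in $\tau$.

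(B) \emph{For fixed $x>0$, the function $s\mapsto F_s(x)$ on the real line rises strictly to a single maximum and then falls strictly.}

For any constant $c$, the function $s(F_s-c)=2-cs-(s+2)e^{-sx}$ has second $s$-derivative $xe^{-sx}[2-(s+2)x]$, which has one simple zero. By Rolle's theorem the function has at most three zeros, counted with multiplicity, and the factor $s$ accounts for one. So $F_s(x)$ takes no value more than twice. It tends to $-\infty$ as $s\to-\infty$, and to $0$ from above as $s\to+\infty$. Any shape other than (B) would give some value three times.

By (B), if $\tau<\tilde\tau<\sigma$ then $F_{\tilde\tau}(X_\tau)>F_\sigma(X_\tau)$. By (A), $X_\tau$ is therefore strictly decreasing in $\tau$.

By (B) and Eq.~(\ref{neg}), there is a unique $\tau_d<\sigma$ with
\begin{equation}
F_{\tau_d}(\xi_\sigma)=F_\sigma(\xi_\sigma).
\end{equation}
We claim that
\begin{equation}\label{taud}
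\tau_4=1,\qquad \tau_d>d-4\quad(d\ge5).
\end{equation}
For $d=4$ we have $\xi_2=\ln2$ and $F_1(\ln2)=F_2(\ln2)=1/2$. For $d\ge5$ the claim is $F_{d-4}(\xi_\sigma)<F_\sigma(\xi_\sigma)$. By Eq.~(\ref{xi}) this is equivalent to
\begin{equation}
N^{(d-2)/(2d-6)}>\tfrac23(d+2),\qquad N=e^{\sigma\xi_\sigma}=\tfrac13d(2d-5).
\end{equation}
For $d=5$ and $6$ it reads $(25/3)^3>(14/3)^4$ and $14^2>(16/3)^3$, both true. For $d=7+k$ with $k\ge0$ we have $N>e^3$, so $N^{1/(d-3)}>d/(d-3)$. After squaring, it suffices that
\begin{equation}
3d^2(2d-5)-4(d-3)(d+2)^2=2k^3+23k^2+60k+27>0 .
\end{equation}
This proves (\ref{taud}). In particular, $\tau_d\ge1$ and $X_{\tau_d}=\xi_\sigma$.

For $0\le\tau\le\tau_d$ we define
\begin{equation}\label{U}
U_d(\tau)=\frac{1}{\theta_\sigma(X_\tau)}=\frac{e^{X_\tau}}{2+d\,\bar F},\qquad \bar F=F_\tau(X_\tau)=F_\sigma(X_\tau).
\end{equation}
Here $\bar F\ge F_\sigma(\xi_\sigma)>0$, because $X_\tau\ge\xi_\sigma$. Since $\theta_\sigma$ decreases beyond $\xi_\sigma$, the function $U_d$ is continuous and strictly decreasing, with $U_d(\tau_d)=R_d(\sigma)$.

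Let $\mathcal C_\tau$ be the class of black holes obeying (\ref{dec}) and (\ref{exist}) that have no exponent in the open interval $(0,\tau)$. The class $\mathcal C_0$ contains all of them. For a member of $\mathcal C_\tau$, property (B) shows the following.
\begin{itemize}
\item If $\tau\le s_j\le\sigma$, then $F_{s_j}(X_\tau)\ge\bar F$ and $\nu_j\ge0$.
\item If $s_j\le0$, then $F_{s_j}(X_\tau)\le\bar F$ and $\nu_j\le0$.
\end{itemize}
Evaluating Eq.~(\ref{var}) at the single point $X_\tau$ therefore gives
\begin{equation}\label{key}
\frac1R\ge\theta(X_\tau)=\frac1{U_d(\tau)}+d\,e^{-X_\tau}\sum_j\nu_j\left[F_{s_j}(X_\tau)-\bar F\right]\ge\frac1{U_d(\tau)} .
\end{equation}

The second inequality is an equality exactly when every nonzero exponent is $\tau$ or $\sigma$. By Result~\ref{r1}, the first is an equality exactly when $\theta'(X_\tau)=0$.

For $0<\tau\le\tau_d$ both conditions can be met. First, $\xi_\tau>X_\tau$. Otherwise (A) would give $1/R_d(\sigma)\ge\theta_\sigma(\xi_\tau)\ge\theta_\tau(\xi_\tau)=1/R_d(\tau)$, contrary to the monotonicity of $R_d$. Hence $\theta_\tau'(X_\tau)>0\ge\theta_\sigma'(X_\tau)$. Exactly one mixture $\lambda\theta_\tau+(1-\lambda)\theta_\sigma$ is then stationary at $X_\tau$, and it has $0\le\lambda<1$. Using $F_s'=2-sF_s$, we find
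\begin{equation}\label{lam}
\lambda=\frac{1}{\sigma-\tau}\left[\sigma+1-\frac{2(d-1)}{d\,\bar F}\right].
\end{equation}
Equation~(\ref{real}) turns these weights into a black hole.

For $\tau=0$, equality would require $\sigma$ to be the only nonzero exponent, but then $R=U_d(\tau_d)<U_d(0)$. The value $U_d(0)$ is approached by the maximizers above as $\tau\to0^+$. For $\tau\ge\tau_d$, the class $\mathcal C_\tau$ lies in $\mathcal C_{\tau_d}$ and contains RN-AdS. We arrive at the main result.

\begin{result}\label{r3}
For $0<\tau\le\tau_d$, the maximum of $R$ over $\mathcal C_\tau$ is $U_d(\tau)$. It is attained exactly when the exponents $\tau$ and $\sigma$ carry the weights $\lambda$ and $1-\lambda$, and all other weights vanish. For $\tau_d\le\tau\le\sigma$, the maximum is the RN-AdS value $R_d(\sigma)$. For arbitrary superpositions obeying (\ref{dec}),
\begin{equation}\label{main}
R<U_d(0)=\frac{e^{X_0}}{2+d(2X_0-1)},\qquad
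X_0=\frac{d-2+W_0\!\left(-(d-2)e^{2-d}\right)}{2d-6},
\end{equation}
and the constant cannot be lowered.
\end{result}

Here $W_0$ is the principal branch of the Lambert function. It appears because the equation $F_0(X_0)=F_\sigma(X_0)$ reads
\begin{equation}\label{z}
z=(d-2)(1-e^{-z}),\qquad z=\sigma X_0>0 .
\end{equation}

\subsubsection{Comparison with $1/2$}

\emph{The case $\tau=1$.} Put $y=(2d-5)/[3(d-2)]$, so that $F_1(-\ln y)=1/(d-2)$. The inequality $F_\sigma(-\ln y)\ge1/(d-2)$ is equivalent to $(d-2)y^{d-3}\le1$. The left side of the latter is $1$, $25/27$ and $343/432$ for $d=4,5,6$. For $d\ge7$ it is below $(d-2)(2/3)^{d-3}\le80/81$. So (A) gives $X_1\ge-\ln y$, and hence $1/(d-2)\le\bar F<2/\sigma\le1$. Since $e^{-X_1}=(2-\bar F)/3$,
\begin{equation}
3\left[\frac1{U_d(1)}-2\right]=(2d-2)\bar F-d\,\bar F^2-2 .
\end{equation}
This concave quadratic equals $(d-4)/(d-2)^2$ at $\bar F=1/(d-2)$, and $d-4$ at $\bar F=1$. Thus $U_d(1)<1/2$ for $d\ge5$, while $U_4(1)=R_4(2)=1/2$.

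\emph{The case $\tau=0$.} From $\bar F>0$ and Eq.~(\ref{z}) we have $1/2<X_0<1/2+1/\sigma$. The function $e^x/[2+d(2x-1)]$ decreases on $[1/2,1]$, so a bound on $X_0$ gives a bound on $U_d(0)$. A trial value $z>0$ lies below the root of Eq.~(\ref{z}) exactly when the left side is smaller than the right. In this way,
\begin{equation}
\begin{array}{lll}
d=4:\quad&X_0>0.79,& \frac12=U_4(1)<U_4(0)<e^{0.79}/4.32<0.52,\\
d=5:&X_0>0.705,& U_5(0)<e^{0.705}/4.05<0.4998,\\
d=6:&X_0<0.6535,\quad& U_6(0)>e^{0.6535}/3.842>0.5003,\\
d=7:&X_0<0.621,& U_7(0)>e^{0.621}/3.694>0.503 .
\end{array}
\end{equation}
For $d\ge8$, the bound $X_0<1/2+1/\sigma$ gives
\begin{equation}\label{larged}
U_d(0)>\frac{\sqrt e}{3}\,\frac{e^{1/\sigma}}{1+2/\sigma}\ge\frac{e^{0.6}}{3.6}>0.506 .
\end{equation}

For an upper estimate when $d\ge6$, write $X_0=\frac12+\delta$ with $0<\delta<1/6$. Equation~(\ref{z}) gives
\begin{equation}
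\sigma\delta>1-\left(1+\frac\sigma2\right)e^{-\sigma/2}>\frac{\sigma}{\sigma+5/2}.
\end{equation}
The last step is equivalent to $(\sigma+2)(2\sigma+5)e^{-\sigma/2}<10$. This holds at $\sigma=6$, and the left side decreases thereafter. Consequently $2+(\sigma+6)\delta>3+\frac72\delta>3(1+\delta+\delta^2)>3e^\delta$, which says that $U_d(0)<\sqrt e/3$. Together with Eq.~(\ref{larged}), this shows that $U_d(0)\to\sqrt e/3$ as $d\to\infty$.

\begin{result}\label{r4}
For all superpositions obeying (\ref{dec}) and all $d\ge4$,
\begin{equation}
T_i^{min}<\frac{\sqrt e}{3}\,T_c ,
\end{equation}
and $\sqrt e/3\approx0.5496$ is the best constant independent of $d$. The inequality $R\le1/2$ holds for all such superpositions if and only if $d=5$. In every dimension it holds when no exponent lies in $(0,1)$. In that case equality occurs only for $d=4$ with all exponents in $\{0,2\}$.
\end{result}

The energy condition matters for these constants. If exponents above $\sigma$ are allowed, Eq.~(\ref{tangent}) still gives $R<\sqrt e/2$, and this is then optimal in each dimension. To see it, take a small exponent $\epsilon$ with weight $1/d$ and a large exponent $s$ with weight $1-1/d$. From $F_\epsilon\le(2+\epsilon)x-1$ and $F_s<2/s$ we get
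\begin{equation}
\frac1R\le\max_{x>0}e^{-x}(1+2x)+\frac{\epsilon}{e}+\frac{2(d-1)}{s}\longrightarrow\frac2{\sqrt e}.
\end{equation}

\subsubsection{Charge, cloud of strings and quintessence}

We now return to the family (\ref{dict}). The range $-1<\omega_q<-1/3$ corresponds to $-2<s_q<\frac23(d-4)$. For $d=4$ the only positive exponent is $\sigma=2$, so the family lies in $\mathcal C_1$. For $d\ge5$ it lies in $\mathcal C_{d-4}$ if $s_q\le0$, and in $\mathcal C_{s_q}$ if $s_q>0$. In each case it contains the maximizer of Result~\ref{r3}, which applies by Eq.~(\ref{taud}). Results~\ref{r2}--\ref{r4} then give a complete answer.

\begin{result}\label{r5}
For the charged AdS black hole with cloud of strings and quintessence, the following hold whenever $T_i^{min}$ exists.
\begin{enumerate}
\item If $d=4$, then $R\le1/2$, with equality exactly when $\alpha=0$.
\item If $d\ge5$ and $\omega_q\le-\frac{d-3}{d-1}$, the maximum of $R$ is $U_d(d-4)<1/2$. It is attained with $\alpha=0$.
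\item If $d\ge5$ and $\omega_q>-\frac{d-3}{d-1}$, then $R_d(s_q)<R\le U_d(s_q)$. Both bounds are sharp, and the upper one is attained with $a=0$.
\item Values $R>1/2$ occur if and only if $d\ge6$ and $0<s_q<s_d^*$, where $s_d^*\in(0,1)$ is the unique root of $U_d(s)=1/2$.
\end{enumerate}
\end{result}

An example of the last item can be checked directly. Take
\begin{equation}
d=19,\qquad\omega_q=-\tfrac{31}{36},\qquad a=0,\qquad q^2=\tfrac{35}{291},\qquad\alpha=\tfrac{2048}{3007}.
\end{equation}
Then $291u=4656-3072r_+^{-1/2}-560r_+^{-32}$ and $r_{min}=1$. The exponents $1/2$ and $32$ have weights $3/38$ and $35/38$. With $\zeta=e^{-x/2}$ and $F_{32}<1/16$, Eq.~(\ref{var}) gives $\theta<\zeta^2(\frac{291}{32}-\frac{15}2\zeta)<1.981$. So $R>0.504$.

The bound in item 2 is algebraic. For instance,
\begin{equation}
U_5(1)=\frac1{y(12-15y)}\quad\text{with}\quad y^3+y^2+y=1,\qquad
U_6(2)=\frac{\sqrt{1+\sqrt3}}{14-6\sqrt3}.
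\end{equation}
Table~\ref{tab1} compares it with the largest entries in Table XII of Ref.~\cite{Yin}. For $d\ge5$ these all lie just below the bound.

\begin{table}[ht]
\caption{Decimal values of Eqs.~(\ref{pure}), (\ref{U}) and (\ref{main}). The third column is quoted from Ref.~\cite{Yin} (unit charge, $a=0.5$, $\alpha=0$).}
\label{tab1}
\begin{tabular}{c|c|c|c|c|c}
\hline\hline
$d$&RN-AdS&Ref.~\cite{Yin}&maximum for $s_q\le0$&$a\to\infty$, $\alpha=0$&$U_d(0)$\\\hline
4&$1/2$&$0.5$&$1/2$&--&0.50713\\
5&0.47196&0.47697&0.47840&0.41667&0.49945\\
6&0.45280&0.45766&0.45816&0.39775&0.50038\\
7&0.43893&0.44326&0.44339&0.38259&0.50424\\
8&0.42838&0.43212&0.43215&0.37047&0.50879\\
\hline\hline
\end{tabular}
\end{table}

\emph{Dependence on $a$.} Let $d\ge5$ and $\alpha=0$, and fix $q$. As $a$ runs from $0$ to $\infty$, the root $r_{min}$ of Eq.~(\ref{h}) increases to infinity. At this root the charge term of Eq.~(\ref{h}) decreases to zero, so the string term increases. The string weight $\nu$ therefore increases strictly from $0$ to $1$. By Eq.~(\ref{var}), $1/R$ is a maximum of functions linear in $\nu$, so it is convex. By Result~\ref{r3}, its only minimum is at $\nu=\lambda$, which is positive because $d-4<\tau_d$.

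Hence $R$ first rises strictly from $R_d(\sigma)$ to $U_d(d-4)$. It then falls strictly to $R_d(d-4)$, which is below its starting value. The growth reported in Ref.~\cite{Yin} belongs to the first stage. For $d=5$ and unit charge, Eqs.~(\ref{real}) and (\ref{lam}) put the turning point at $a\approx0.87$.

\emph{Dependence on $\alpha$.} Take the index $\omega_q=-(d-2)/(d-1)$ of Ref.~\cite{Yin}, so that $s_q=-1$ and $B=(d-2)\alpha$. Put $v=-u''(0)/u(0)=d\sum_j\nu_js_j$. Equation~(\ref{Tc}) and implicit differentiation of $h=0$ give
\begin{equation}\label{dB}
4\pi\frac{\partial T_c}{\partial B}=-1,\qquad
4\pi\frac{\partial T_i^{min}}{\partial B}=-1+\frac{(d-1)^2}{v+d^2}.
\end{equation}
Thus $\partial R/\partial\alpha<0$ if and only if
\begin{equation}\label{need}
\frac1R>1+\frac{(d-1)^2}{v+2d-1}.
\end{equation}

To prove this we evaluate $\theta$ at $x=\ln2$, where $F_{-1}=0$. For $s\ge1$ we have $F_s(\ln2)\ge2/(s+3)$, which is equivalent to $(s+2)(s+3)\le6\cdot2^s$. The latter is an equality at $s=1$, and beyond that point the right side has the larger logarithmic derivative. Let $n\ge1$ be the sum of the positive weights. Every product $\nu_js_j$ is nonnegative, so the Cauchy-Schwarz inequality gives
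\begin{equation}
\frac1R\ge1+d\sum_{s_j>0}\frac{\nu_j}{s_j+3}\ge1+\frac{d\,n^2}{v/d+3n}\ge1+\frac{d^2}{v+3d}.
\end{equation}
This implies (\ref{need}) when $(2d-1)v>d(d^2-5d+3)$. That condition holds because $v\ge d(d-4)$ and $d^2-4d+1>0$. So $R$ decreases strictly with $\alpha$, for all $d$, $a$ and $q$.

Finally, condition (\ref{exist}) holds for $B<B_*$, where $B_*$ is the maximum of $u/r_+$ at $\alpha=0$. As $B\to B_*$, we have $4\pi T_i^{min}\le B_*-B\to0$. Equations~(\ref{tangent}) and (\ref{dB}) give $4\pi T_c>(2/\sqrt e-1)B_*$, so $R\to0$. At this index the exact range of $R$ is therefore $(0,1/2]$ for $d=4$, and $(0,U_d(d-4)]$ for $d\ge5$.

\subsubsection{General density profiles}

The upper bound extends beyond sums of powers. Let $w=16\pi r^2\rho/(d-2)$ be any $C^3$ function of the radius, independent of $M$ and $P$. Equations~(\ref{T}) and (\ref{inv}) remain valid with $u=d-3-w$. Suppose that $x=0$ is an inversion point with $P_i=0$ and temperature $T_i^{min}>0$.

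For $0\le\tau\le\tau_d$ put $L=\partial_x(\partial_x+\tau)(\partial_x+\sigma)$ and $\Gamma=(E_\tau-E_\sigma)/(\sigma-\tau)$. Then $L\Gamma=0$, $\Gamma(0)=\Gamma'(0)=0$ and $\Gamma''(0)=1$. Variation of constants gives, for some constant $c$,
\begin{equation}
u(x)=u(0)\left[1+d\,E_\sigma(x)\right]+c\,\Gamma(x)-\int_0^x\Gamma(x-y)\,Lw(y)\,dy .
\end{equation}
We apply $2-\partial_x$ at $x=X_\tau$. The constant $c$ drops out because $2\Gamma-\Gamma'$ vanishes there, and we obtain
\begin{equation}\label{sum}
\frac{T_s(X_\tau)}{T_i^{min}}=\frac1{U_d(\tau)}+\frac{e^{-X_\tau}}{(\sigma-\tau)u(0)}\int_0^{X_\tau}(F_\sigma-F_\tau)(X_\tau-y)\,Lw(y)\,dy .
\end{equation}
The kernel is positive inside the interval by (A). If $T_s$ attains a maximum on $r_+>r_{min}$, this maximum is the highest critical temperature $T_c$ in that region. Then $R\le U_d(\tau)$ whenever $Lw\ge0$ on $[0,X_\tau]$.

For $d=4$ and $\tau=1$, with $T_s$ written as a function of the radius, Eq.~(\ref{sum}) becomes
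\begin{equation}\label{sum4}
T_s(2r_{min})-2T_i^{min}=\frac1{2r_{min}^3}\int_{r_{min}}^{2r_{min}}(r-r_{min})(2r_{min}-r)\,\frac{d^3(r^4\rho)}{dr^3}\,dr .
\end{equation}
So $R\le1/2$ for any matter for which $r^4\rho$ has a nonnegative third derivative between $r_{min}$ and $2r_{min}$. An example with a negative coefficient is the Euler-Heisenberg type profile $\rho=q^2/(8\pi r^4)-\epsilon/r^8$ with $\epsilon>0$. Its third derivative is $120\epsilon/r^7$, so $R<1/2$.

\section{Conclusion and Discussion}
\label{sec:con}

We have studied the Joule-Thomson expansion of static AdS black holes with any number of power-law sources. Positivity of the densities makes the zero-pressure inversion point and the critical point unique. The inverse ratio $T_c/T_i^{min}$ is then the maximum of a function that is linear in the weights of the sources, and evaluating this function at one radius gives the optimal upper bounds on $R$. They are listed in Table~\ref{tab2}.

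\begin{table}[ht]
\caption{Sharp bounds on $R=T_i^{min}/T_c$ for superpositions of positive densities $\rho_j\propto r^{-2-s_j}$ with $s_j>-2$. DEC means that each component obeys the dominant energy condition.}
\label{tab2}
\begin{tabular}{l|l}
\hline\hline
Matter content&Bound\\\hline
No further condition&$R<\sqrt e/2$\\
DEC, all $d$ together&$R<\sqrt e/3$\\
DEC, fixed $d$&$R<U_d(0)$, which is below $1/2$ only for $d=5$\\
DEC, no exponent in $(0,1)$&$R\le U_d(1)$, which is at most $1/2$\\
DEC, no negative exponent&$R>e^{3/2-1/d}/(2d)$\\\hline
Family (\ref{dict}), $d=4$&$R\le1/2$\\
Family (\ref{dict}), $d\ge5$, $s_q\le0$&$R\le U_d(d-4)$\\
Family (\ref{dict}), $d\ge5$, $s_q>0$&$R_d(s_q)<R\le U_d(s_q)$\\
\hline\hline
\end{tabular}
\end{table}

These bounds cannot be read off from the known one-source formula. Among single sources obeying the dominant energy condition, the Maxwell field gives the largest ratio, and its value never exceeds $1/2$. A mixture of the Maxwell field with a softer source can have a larger ratio than either constituent, and can pass $1/2$ in every dimension except five.

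For the black holes of Ref.~\cite{Yin}, the inequality $R\le1/2$ and the decrease of $R$ with $\alpha$ are now proved at the quintessence index used there. The inequality does not extend to the whole quintessence range when $d\ge6$. For $\alpha=0$ and $d\ge5$, the increase with $a$ lasts only up to a finite turning point.

Our derivation assumes Einstein gravity, spherical symmetry with $g_{tt}g_{rr}=-1$, and a matter density that is independent of $M$ and $P$. Rotation and higher-curvature terms change the form of Eq.~(\ref{T}), and the corresponding bounds remain open.

\end{document}
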